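\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\vac}{{\rm vac}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}

\title{\bf Entanglement of Particle Excitations in Any Dimension:\\ A Short Proof without Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding finitely many particles to the vacuum of a massive free boson changes the R\'enyi entropy and the replica logarithmic negativity of large regions by universal amounts. Castro-Alvaredo, De Fazio, Doyon and Sz\'ecs\'enyi identified these amounts with the entanglement of certain qubit states, and with partition functions of graphs, in any dimension and for regions of any shape. Their proof assumes clustering estimates for multi-point functions in the presence of permutation twists. We give a short proof that needs no such estimates. The generating function of the relevant matrix elements is an explicit Gaussian, governed by the average of the one-particle energy operator and its twisted image. This average is bounded below by the mass, and plane waves are its approximate eigenvectors. The theorem follows from these two facts. On the harmonic lattice the proof is unconditional.
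\end{abstract}

\tableofcontents

\section{Introduction}

The R\'enyi entropies of a many-body state, and the replica version of its logarithmic negativity, are expectation values of permutation twists. These operators permute $n$ copies of the system inside given regions of space \cite{CC,CCD,CCT}. In a massive theory their vacuum values depend on the cutoff and on the geometry, but the increments due to a few particles are much simpler. Castro-Alvaredo, De Fazio, Doyon and Sz\'ecs\'enyi found that at large volume the increments equal the entanglement of qubit states which only record how many particles lie in each region \cite{PRL,I,II}. For one-dimensional free theories they derived this from form factors.

In \cite{III} the same authors obtained two general results. Theorem 2.2 of that paper expresses the entanglement of the qubit states as a graph partition function. Theorem 3.1 states that the increments of the massive free boson converge to the qubit values, in any dimension and for any shape of the regions. The proof of the latter starts from two clustering estimates for twisted correlation functions, which are put forward as expected properties. It continues with a power counting for a $2kn$-fold integral, where $k$ is the number of particles, an analysis of Wick contractions, and a slicing argument for oscillatory integrals.

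Other approaches have been developed. Capizzi and collaborators \cite{Cap2,Cap3} derived symmetry-resolved versions in any dimension, from the physical argument that only the exchange relations of the twists matter at large volume. Zhang and Rajabpour \cite{ZR1} found a permanent formula for the R\'enyi entropy of the bosonic chain in the limit of infinite gap, where the vacuum is a product state. Negativities above a product vacuum are studied in \cite{GZ}. Closest to the present paper is the wave-functional method of \cite{PRL,I}, developed further in \cite[Section 3.2]{ZR2} and \cite[Section 2.2]{Cap2}. It writes the increment as a Gaussian average whose covariance is the inverse of a large block matrix. At finite gap that inverse has been evaluated numerically.

The purpose of this paper is to prove both theorems of \cite{III} by a shorter route. Let $\Omega$ be the one-particle energy operator of the $n$-copy theory, and let $S$ be the action of the twist on one-particle wave functions. The block matrix just mentioned is, up to a factor and a relabelling,
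\begin{equation}\label{W}
W=\tfrac12\big(\Omega+S\Omega S^{-1}\big).
\end{equation}
Our observation is that in this form it never has to be inverted. A plane wave is an eigenvector of the first term, and at large volume it is an approximate eigenvector of the second, with the same eigenvalue. Both terms are bounded below by the mass, so it is also an approximate eigenvector of $W^{-1/2}$. This replaces the clustering hypotheses and all the estimates built on them.

The remaining ingredients are standard: coherent states, Gaussian integration by parts, and the construction of approximate eigenvectors by slowly modulating plane waves. Lemma \ref{lemgauss} is an operator form of the wave-functional method, and Section \ref{sectqubit} is close to the permanent formula of \cite{ZR1}. No result of the papers above is used without proof.

Section \ref{sectqubit} treats the qubit states and Section \ref{sectqft} the free boson. We conclude in Section \ref{sectconclu}. Appendix \ref{app} shows that the ultraviolet cutoff may be removed.

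\section{Qubit states and graph partition functions}\label{sectqubit}

\subsection{Definitions and statement}

Throughout, $n\ge2$, copy labels $m,m'$ are taken modulo $n$, and $\ell\in\{1,0,-1\}$ labels three regions. Given $r_\ell\ge0$ with $r_1+r_0+r_{-1}=1$, we set
\begin{equation}
R_{m,m'}=\sum_{\ell\,:\;m+\ell\equiv m'}r_\ell .
\end{equation}

\paragraph{Graphs.} Take $kn$ left vertices and $kn$ right vertices, with $k$ vertices on each side carrying each copy label. Give the weight $R_{m,m'}$ to an edge from a left vertex of copy $m$ to a right vertex of copy $m'$. The partition function $p_{k,n}(r_1,r_0,r_{-1})$ is the sum, over all perfect matchings of left with right vertices, of the product of the edge weights. This is the polynomial of \cite{III}, including the case $n=2$, where $R_{1,2}=R_{2,1}=r_1+r_{-1}$.

\paragraph{Entanglement measures.} For a unit vector $|\psi\ket\in{\cal H}_1\otimes{\cal H}_0\otimes{\cal H}_{-1}$, let $\rho=\Tr_{{\cal H}_0}|\psi\ket\bra\psi|$, and let $\rho^{\rm T}$ be its partial transpose on ${\cal H}_{-1}$. The replica logarithmic negativity is
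\[
{\cal E}_n^{|\psi\ket}=\log\Tr\,(\rho^{\rm T})^n .
\]
If $|\psi\ket=|\psi\ket'\otimes|0\ket$ with $|\psi\ket'\in{\cal H}_1\otimes{\cal H}_0$, this reduces to $(1-n)S_n^{|\psi\ket'}$, where $S_n$ is the R\'enyi entropy.

\paragraph{Qubit states.} Let each ${\cal H}_\ell$ be the space of one oscillator, with the occupation number basis. The qubit state of $k$ identical particles is
\begin{equation}
|\Psi_k(r_1,r_0,r_{-1})\ket=\sum_{k_1+k_0+k_{-1}=k}
\sqrt{\frac{k!\,r_1^{k_1}r_0^{k_0}r_{-1}^{k_{-1}}}{k_1!\,k_0!\,k_{-1}!}}\;|k_1,k_0,k_{-1}\ket .
\end{equation}
For $r_{-1}=0$ it has the form $|\Psi_k(r_1,r_0)\ket'\otimes|0\ket$.

\begin{theorem}[{\cite[Theorem 2.2]{III}}]\label{thqubit}
For every $k\ge1$,
\begin{equation}
\exp\Big[{\cal E}_n^{|\Psi_k(r_1,r_0,r_{-1})\ket}\Big]=\frac{p_{k,n}(r_1,r_0,r_{-1})}{(k!)^n},\qquad
\exp\Big[(1-n)S_n^{|\Psi_k(r_1,r_0)\ket'}\Big]=\frac{p_{k,n}(r_1,r_0,0)}{(k!)^n}.
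\end{equation}
\end{theorem}

\subsection{Proof}

The second formula is the case $r_{-1}=0$ of the first. Here and below, exponentials are formal power series. Define
\begin{equation}
G(w,z)=\exp\sum_{m,m'}R_{m,m'}\,w_mz_{m'},\qquad
D_k=\frac1{(k!)^n}\prod_m\partial_{w_m}^k\partial_{z_m}^k\Big|_{w=z=0}.
\end{equation}
The $w$-derivatives of $G$ produce one factor $\sum_{m'}R_{m,m'}z_{m'}$ for each left vertex. The $z$-derivatives, one for each right vertex, must then act on distinct factors. Hence
\begin{equation}\label{DG}
D_kG=\frac{p_{k,n}(r_1,r_0,r_{-1})}{(k!)^n}.
\end{equation}

Let $\bP$ be the twist that moves the factor ${\cal H}_\ell$ from copy $m$ to copy $m+\ell$. The matrix elements of $\rho^{\rm T}$ are $\bra\alpha,\gamma|\rho^{\rm T}|\alpha',\gamma'\ket=\sum_\beta\psi(\alpha,\beta,\gamma')\overline{\psi(\alpha',\beta,\gamma)}$. Multiplying $n$ of them gives the usual replica identity
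\begin{equation}\label{replica}
\Tr\,(\rho^{\rm T})^n=\sum_{\{\alpha_m,\beta_m,\gamma_m\}}\prod_m
\overline{\psi(\alpha_m,\beta_m,\gamma_m)}\,\psi(\alpha_{m+1},\beta_m,\gamma_{m-1})
={}^{\otimes n}\bra\psi|\bP|\psi\ket^{\otimes n}.
\end{equation}

Let $a^\dag_{\ell,m}$ be the creation operator of ${\cal H}_\ell$ in copy $m$, and put $b_m^\dag=\sum_\ell\sqrt{r_\ell}\,a^\dag_{\ell,m}$. By the multinomial theorem, $|\Psi_k\ket^{\otimes n}=\prod_m(k!)^{-1/2}(b_m^\dag)^k|0\ket$. The twist fixes $|0\ket$ and sends $a^\dag_{\ell,m}$ to $a^\dag_{\ell,m+\ell}$, so that $[b_{m'},\bP b_m^\dag\bP^{-1}]=R_{m,m'}$. Therefore
\[
\bra0|\,\re^{\sum_m z_mb_m}\,\bP\,\re^{\sum_m w_mb_m^\dag}\,|0\ket=G(w,z).
\]
Applying $D_k$ and using \eqref{DG} and \eqref{replica} proves the theorem. \qed

\section{Particle excitations of the free boson}\label{sectqft}

\subsection{Setting and statement}

\paragraph{Space.} Let $\fM=\prod_{j=1}^d[0,L_j)$ be a torus. Let $\fR_1,\fR_{-1}\subset\fM$ be disjoint sets whose boundaries have zero volume, for instance open sets with piecewise smooth boundaries. Let $\fR_0$ be the rest of $\fM$, and put $r_\ell={\rm Vol}(\fR_\ell)/{\rm Vol}(\fM)$.

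At scale $\lambda$, the space $X_\lambda$ is either $\lambda\fM$ or the set of sites of a fixed rectangular lattice in $\lambda\fM$. In the lattice case, $\lambda$ runs over the values for which the lattice fits the torus, integrals are sums, and momenta are taken modulo the reciprocal lattice. We write $V_\lambda=\int_{X_\lambda}1$. The allowed momenta form the set $\lambda^{-1}\Lambda$, with $\Lambda=\prod_j2\pi L_j^{-1}\mathbb Z$, and $[p]_\lambda$ denotes an allowed momentum nearest to $p$.

\paragraph{Fields.} Test functions for the $n$-copy theory are elements $u\in L^2(X_\lambda;\mathbb C^n)$. We use the \emph{bilinear} product $u\cdot v=\sum_m\int u_mv_m$. The normalised plane wave on copy $m$ is $e_{p,m}$, whose only nonzero component is $V_\lambda^{-1/2}\re^{\ri p\cdot x}$. For a function $F$ of momentum, $\hat F$ is the operator $\hat Fe_{p,m}=F(p)e_{p,m}$.

The dispersion relation $E_p$ is any continuous even function with $E_p\ge\mu$, where $\mu>0$ is the mass. As in \cite{III} the theory is regularised in the ultraviolet, and we take $E$ to be bounded. Examples are the harmonic lattice, and $\sqrt{\mu^2+p^2}$ on a Brillouin zone. Unbounded $E$ is covered in Appendix \ref{app}. The operator $\Omega=\hat E$ is real and symmetric, and $\Omega\ge\mu$.

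The smeared canonical fields satisfy $[\Phi(u),\Pi(v)]=\ri\,u\cdot v$. The mode operators
\begin{equation}
A(u)=\frac{\Phi(\Omega^{1/2}u)+\ri\Pi(\Omega^{-1/2}u)}{\sqrt2},\qquad
A^\dag(u)=\frac{\Phi(\Omega^{1/2}u)-\ri\Pi(\Omega^{-1/2}u)}{\sqrt2}
\end{equation}
are both linear in $u$, and $[A(u),A^\dag(v)]=u\cdot v$. The $n$-copy vacuum $|\vac\ket$ is annihilated by every $A(u)$. A particle of momentum $p$ on copy $m$ is created by $A^\dag(e_{p,m})$, whose adjoint is $A(\bar e_{p,m})$.

\paragraph{Twist.} Define a real orthogonal operator $S$ on test functions by
\[
(Su)_{m+\ell}(x)=u_m(x)\qquad\text{for }x\in\lambda\fR_\ell .
\]
The twist $\bP$, written $\bP^+(\lambda\fR_1)\bP^-(\lambda\fR_{-1})$ in \cite{III}, is a unitary operator with
\begin{equation}\label{exchange}
\bP\,\Phi(u)=\Phi(Su)\,\bP,\qquad \bP\,\Pi(u)=\Pi(Su)\,\bP,\qquad \bra\vac|\bP|\vac\ket\neq0 .
\end{equation}
On a lattice these properties are automatic, because $\bP$ permutes the arguments of wave functions and the vacuum wave function is positive. In any other regularisation they are what is needed to define the increments below. Nothing else is assumed about $\bP$.

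\paragraph{Increments.} Fix distinct momenta $p_1,\ldots,p_s$ and multiplicities $k_1,\ldots,k_s\ge1$. Take $\lambda$ so large that the $[p_i]_\lambda$ are distinct, and abbreviate $e_{i,m}=e_{[p_i]_\lambda,m}$. The normalised $n$-copy excited state and its negativity increment are
\begin{equation}\label{increment}
|\mathsf p\ket=\prod_{i,m}\frac{A^\dag(e_{i,m})^{k_i}}{\sqrt{k_i!}}\,|\vac\ket,\qquad
\exp\big[\Delta{\cal E}_n(\lambda)\big]=\frac{\bra\mathsf p|\bP|\mathsf p\ket}{\bra\vac|\bP|\vac\ket},
\end{equation}
in accordance with \eqref{replica}. When $\fR_{-1}=\emptyset$, the same ratio defines $\exp[(1-n)\Delta S_n(\lambda)]$.

\begin{theorem}[{\cite[Theorem 3.1]{III}}]\label{thqft}
In every dimension $d\ge1$,
\begin{equation}
\lim_{\lambda\to\infty}\Delta{\cal E}_n(\lambda)=\sum_i{\cal E}_n^{|\Psi_{k_i}(r_1,r_0,r_{-1})\ket},\qquad
\lim_{\lambda\to\infty}\Delta S_n(\lambda)=\sum_iS_n^{|\Psi_{k_i}(r_1,r_0)\ket'}.
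\end{equation}
\end{theorem}

\subsection{Proof}

The second limit is again a special case of the first. We use two lemmas, one exact and one asymptotic. The operator $W$ of \eqref{W} is real and symmetric, and since $S$ is orthogonal, $W\ge\mu$.

\subsubsection{The generating function}

\begin{lemma}\label{lemgauss}
For test functions $f,g$, let $\xi=W^{-1/2}(\Omega^{1/2}f+S\Omega^{1/2}g)$. Then
\begin{equation}\label{gauss}
\frac{\bra\vac|\,\re^{A(f)}\,\bP\,\re^{A^\dag(g)}\,|\vac\ket}{\bra\vac|\bP|\vac\ket}
=\exp\tfrac12\big(\xi\cdot\xi-f\cdot f-g\cdot g\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\bra Y\ket=\bra\vac|Y\bP|\vac\ket/\bra\vac|\bP|\vac\ket$. By the definition of the vacuum and by \eqref{exchange}, for every $v$,
\[
\bra\vac|\big[\Phi(\Omega v)-\ri\Pi(v)\big]=0,\qquad
\big[\Phi(S\Omega S^{-1}v)+\ri\Pi(v)\big]\bP|\vac\ket=0 .
\]
Place the first bracket to the left of $Y=\re^{t\Phi(u)}$, place the second to its right, and add:
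\[
2\bra\Phi(Wv)Y\ket=\bra[\ri\Pi(v),Y]\ket=t\,(u\cdot v)\bra Y\ket .
\]
For $v=W^{-1}u$ this reads $\partial_t\bra Y\ket=\frac t2(u\cdot W^{-1}u)\bra Y\ket$. Hence
\begin{equation}\label{phi}
\bra\re^{\Phi(u)}\ket=\exp\big(\tfrac14\,u\cdot W^{-1}u\big).
\end{equation}
Since $A(g)+A^\dag(g)=\sqrt2\,\Phi(\Omega^{1/2}g)$, normal ordering gives
\[
\re^{A^\dag(g)}|\vac\ket=\re^{-g\cdot g/2}\,\re^{\sqrt2\,\Phi(\Omega^{1/2}g)}|\vac\ket,\qquad
\bra\vac|\re^{A(f)}=\re^{-f\cdot f/2}\,\bra\vac|\re^{\sqrt2\,\Phi(\Omega^{1/2}f)}.
\]
Move $\bP$ to the right with \eqref{exchange}, and apply \eqref{phi} to $u=\sqrt2\,(\Omega^{1/2}f+S\Omega^{1/2}g)$.
\end{proof}

\subsubsection{Twisted plane waves}

We write $u\approx v$ when $\|u-v\|\to0$ in $L^2$ as $\lambda\to\infty$. The second lemma says that cutting a plane wave along large regions does not change its momentum.

\begin{lemma}\label{lemwave}
Let $e=e_{p_\lambda,m}$, where the allowed momenta $p_\lambda$ tend to $p$. If $F$ is bounded and continuous, then $\hat Fu\approx F(p)u$ for each of $u=e,\ Se,\ S^{-1}e$.
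\end{lemma}

\begin{proof}
For $h:\fM\to\mathbb C^n$, put $u_h(x)=V_\lambda^{-1/2}\re^{\ri p_\lambda\cdot x}h(x/\lambda)$. Each of the three vectors is $u_h$ for some $h$ that is independent of $\lambda$ and constant on each $\fR_\ell$.

If $\tau$ is a trigonometric polynomial on $\fM$, then $u_\tau$ is a fixed finite combination of plane waves with momenta $p_\lambda+q/\lambda$, $q\in\Lambda$. These momenta tend to $p$, so $\hat Fu_\tau\approx F(p)u_\tau$.

Moreover, $\|u_h-u_\tau\|^2$ equals the mean of $|h-\tau|^2$ over $\fM$, or on a lattice is a Riemann sum converging to it. This mean can be made arbitrarily small by the choice of $\tau$. Since $\|\hat F-F(p)\|\le2\sup|F|$, the claim follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thqft}}

Let $e$ be as in Lemma \ref{lemwave}, and let $u=e$ or $u=Se$. The lemma with $F=E$ applies to both $u$ and $S^{-1}u$, so $Wu\approx E_pu$. The function $t^{-1/2}$ is Lipschitz on $[\mu,\infty)$, which contains $E_p$ and the spectrum of $W$. The spectral theorem therefore gives
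\begin{equation}\label{key}
\big\|(W^{-1/2}-E_p^{-1/2})u\big\|\le\tfrac12\mu^{-3/2}\,\big\|(W-E_p)u\big\|\longrightarrow0 .
\end{equation}
Since $\Omega^{1/2}e=E_{p_\lambda}^{1/2}e$, we obtain
\[
W^{-1/2}\Omega^{1/2}e\approx e,\qquad W^{-1/2}S\Omega^{1/2}e\approx Se .
\]

In Lemma \ref{lemgauss}, choose $f=\sum_{i,m}z_{i,m}\bar e_{i,m}$ and $g=\sum_{i,m}w_{i,m}e_{i,m}$ with fixed coefficients. Both are finite combinations of plane waves with convergent momenta, so $\xi\approx f+Sg$. As $Sg\cdot Sg=g\cdot g$, the exponent in \eqref{gauss} is
\begin{equation}\label{exponent}
f\cdot Sg+o(1).
\end{equation}

To evaluate $f\cdot Sg$, consider $c=\bar e_{i',m'}\cdot Se_{i,m}$, which satisfies $|c|\le1$. If $i'=i$, the phases cancel and $c$ is the fraction of $X_\lambda$ on which $S$ sends copy $m$ to copy $m'$. Thus $c\to R_{m,m'}$. If $i'\neq i$, choose a bounded continuous $F$ with $F(p_i)=1$ and $F(p_{i'})=0$. By Lemma \ref{lemwave},
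\[
c=\bar e_{i',m'}\cdot\hat FSe_{i,m}+o(1)=F([p_{i'}]_\lambda)\,c+o(1)\longrightarrow0 .
\]

The exponent in \eqref{gauss} is a quadratic form in the finitely many variables $w_{i,m},z_{i,m}$, and we have shown that it converges to $\sum_{i,m,m'}R_{m,m'}w_{i,m}z_{i,m'}$. Hence every Taylor coefficient of \eqref{gauss} converges to that of $\prod_iG(w_i,z_i)$. Apply $D_{k_i}$ in the variables $(w_i,z_i)$ for each $i$. By \eqref{increment} and \eqref{DG},
\begin{equation}
\lim_{\lambda\to\infty}\exp\big[\Delta{\cal E}_n(\lambda)\big]=\prod_i\frac{p_{k_i,n}(r_1,r_0,r_{-1})}{(k_i!)^n}.
\end{equation}
The right-hand side is positive, since some $r_\ell$ is. Taking logarithms and using Theorem \ref{thqubit} completes the proof. \qed

\section{Conclusion}\label{sectconclu}

Both theorems of \cite{III} come from the generating function $G$. It is exact for qubit states, and it is the large-volume limit for the free boson. The vacuum value of the twist cancels in Lemma \ref{lemgauss} before any approximation is made. After that, only one-particle wave functions are estimated, and the mass enters only through $W\ge\mu$. Repeated, opposite and zero momenta need no separate treatment.

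The computation does not use that the permutations are cyclic, or that there are three regions. It applies to any finite partition of $\fM$ into sets with boundaries of zero volume, with an arbitrary permutation on each set. One takes $R_{m,m'}$ to be the volume fraction on which $m$ is sent to $m'$. This gives the general graph formula announced in the introduction of \cite{III}.

The argument has two limitations. It gives no rate of convergence, whereas the clustering hypotheses of \cite{III} lead to an $O(\lambda^{-1})$ error estimate. It also relies on the linear equations that characterise a free vacuum, so it says nothing about interacting models.

\appendix
\section{Removing the cutoff}\label{app}

The upper bound on $E$ shortens the proof, but it is not essential.

\begin{theorem}\label{thcut}
Let $X_\lambda$ be either $\lambda\fM$ or a rectangular lattice in it whose spacings tend to zero as $\lambda\to\infty$. Let the dispersion relations $E^\lambda$ be even, with $\mu\le E^\lambda_p\le C(1+|p|)^C$ for a constant $C$ independent of $\lambda$. Suppose that they converge locally uniformly to a continuous function $E$. If \eqref{exchange} holds, as it always does on a lattice, then so does the conclusion of Theorem \ref{thqft}.
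\end{theorem}

\begin{proof}
Lemma \ref{lemgauss} concerns a fixed $\lambda$, and its proof is unchanged if $\Omega$ is bounded at that $\lambda$. Otherwise, $\Pi$ takes its test functions in the domain ${\cal D}$ of $\Omega^{1/2}$, and $\Phi$ takes them in the dual space ${\cal D}'$. The relations \eqref{exchange} presuppose $S{\cal D}\subset{\cal D}$. By $S^n=1$ and the closed graph theorem, $S^{\pm1}$ are then bounded on ${\cal D}$, and hence on ${\cal D}'$. Define $W$ as the self-adjoint operator of the closed form $\frac12(\|\Omega^{1/2}v\|^2+\|\Omega^{1/2}S^{-1}v\|^2)$ on ${\cal D}$. Then $W\ge\mu$. For $u\in L^2$, the vector $v=W^{-1}u$ lies in ${\cal D}$ and satisfies $\Omega v+S\Omega S^{-1}v=2u$ in ${\cal D}'$. This is all that the proof of the lemma requires.

The upper bound was otherwise used only to show that $W^{-1/2}u_h\approx E_p^{-1/2}u_h$, for $h$ constant on each $\fR_\ell$. Let $\tau$ be a smooth function on $\fM$ that vanishes near the boundaries of the regions. Its Fourier coefficients $\tau_q$ decay faster than any power, so by dominated convergence
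\[
\|(\Omega-E_p)u_\tau\|\le\sum_{q\in\Lambda}|\tau_q|\,\big|E^\lambda_{p_\lambda+q/\lambda}-E_p\big|\longrightarrow0 .
\]
The same holds for $S^{-1}u_\tau$, which equals $u_{\tau'}$ with $\tau'$ again smooth. Thus $Wu_\tau\approx E_pu_\tau$, and \eqref{key} holds for $u_\tau$. Such functions $\tau$ are dense in $L^2(\fM;\mathbb C^n)$, and $\|W^{-1/2}\|\le\mu^{-1/2}$. The relation therefore extends from $u_\tau$ to $u_h$, as in Lemma \ref{lemwave}. This gives \eqref{exponent}.

The evaluation of $f\cdot Sg$ is unchanged. On a lattice one takes for $F$ a fixed compactly supported function, extended periodically.
\end{proof}

The harmonic lattice with spacing $a$ has
\[
E_p^2=\mu^2+\frac4{a^2}\sum_j\sin^2\frac{ap_j}2\le\mu^2+p^2,
\]
and so satisfies the hypotheses however fast $a$ tends to zero. Suppose that the ratio in \eqref{increment} has a continuum limit at each fixed $\lambda$, possibly along a subsequence. Choose $a\le1/\lambda$ for which the lattice value is within $1/\lambda$ of that limit. Theorem \ref{thcut} then shows that the continuum increments also converge to the qubit values.

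\end{document}
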